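\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\occ}{occ}

\title{An asymptotic formula for the divergence of\\ Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the divergence of every pair of geodesic rays in Teichm\"uller space up to a linear error: it is twice the integral of the distance between their shadows in the curve graph. This gives the sharp constant in the quadratic bound of Duchin and Rafi, and a complete list of the divergence functions that occur, up to linear error. For every word metric on the mapping class group, the same integral gives the order of divergence of each pair of rays, up to rescaling and linear terms.
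\end{abstract}

\section{Introduction}

Duchin and Rafi \cite{DR} proved that one can walk around a ball in Teichm\"uller space at a cost which is quadratic in the radius. In this paper we find the cost of the shortest such walk between any two points of the sphere, up to a linear error. For geodesic rays $\gamma_1,\gamma_2$ issuing from a point $o$ of a geodesic space, the \emph{divergence} $\dv(\gamma_1,\gamma_2,t)$ is the infimum of the lengths of paths from $\gamma_1(t)$ to $\gamma_2(t)$ that miss the open ball $B_t(o)$.

Let $S$ be an orientable surface of genus $g$ with $p$ punctures, where $3g+p>4$. Let $\T$ be its Teichm\"uller space, with the Teichm\"uller metric $d$, and let $\Mod(S)$ be its mapping class group. The main theorem of \cite{DR} bounds the divergence in both spaces by a multiple of $t^2$, and axes of pseudo-Anosov maps attain this order.

Let $\CC$ be the curve graph of $S$, with edges of length one and metric $d_S$. The \emph{shadow} $\pi(x)\in\CC$ of $x\in\T$ is a curve of least extremal length, and we write $d_S(x,y)$ for $d_S(\pi(x),\pi(y))$. Constants implied by $O(\cdot)$ depend only on $S$, unless we say otherwise.

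\begin{introthm}\label{A}
For any two geodesic rays $\gamma_1,\gamma_2$ in $\T$ with a common basepoint, and all $t\ge1$,
$$
\dv(\gamma_1,\gamma_2,t)=2\int_0^t d_S\big(\gamma_1(s),\gamma_2(s)\big)\,ds+O(t).
$$
\end{introthm}

Nothing is assumed about the rays, and the error is uniform in the basepoint, however thin. An error of this size is inherent in the statement, since changing $\pi$ by a bounded amount can change the integral linearly.

For the upper bound we pinch and release the successive curves of a path in $\CC$, as in \cite{DR}. A curve that a ray meets at time $s$ needs to be pinched only for time about $t-s$, so it costs about $2(t-s)$. The main work is to show that no path does better. Contraction theorems, such as the one of Minsky \cite{Mi3} used in \cite{DR}, lose a multiplicative constant here. We instead turn a path outside the ball into a chain of measured foliations in which neighbors have small intersection number. We then prove that such a chain advances in $\CC$ no faster than a chain of disjoint curves, with an \emph{additive} error that is independent of its length (Proposition~\ref{chain}).

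Theorem~\ref{A} allows us to list all divergence functions. Let
$$
\kappa=\lim_{r\to\infty}\frac{M(r)}r,\qquad M(r)=\sup\{d_S(x,y): d(x,y)\le r\}.
$$
This is the optimal coarse Lipschitz constant of $\pi$. Gadre, Hironaka, Kent and Leininger \cite{GHKL} showed that it is comparable to $1/\log g$ for closed surfaces. Call a $C^1$ function $f$ on $[0,\infty)$ \emph{admissible} if $f(0)=f'(0)=0$ and $f'$ is nondecreasing and $4\kappa$-Lipschitz.

\begin{introthm}\label{B}
For every pair of rays in $\T$ with a common basepoint there is an admissible $f$ with $\dv(\gamma_1,\gamma_2,t)=f(t)+O(t)$ for $t\ge1$. In particular,
$$
\dv(\gamma_1,\gamma_2,t)\le 2\kappa\, t^2+O(t).
$$
Conversely, for every admissible $f$ and every $o\in\T$ there are rays from $o$ with divergence $f(t)+O(t)$, where the implied constant may depend on $o$ and $f$.
\end{introthm}

So the largest distance between two points of a sphere of radius $t$, measured outside the ball, is asymptotic to $2\kappa t^2$ for every center. Every order $t^a$ with $1<a\le2$ occurs for some pair of rays, and so does $t\log t$. For the two halves of the axis of a pseudo-Anosov map with dilatation $\lambda$ and stable translation length $\tau_\CC$ on $\CC$, Theorem~\ref{A} gives divergence asymptotic to $(2\tau_\CC/\log\lambda)\,t^2$.

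In the mapping class group we define shadows by an orbit map to $\CC$. Shadows of word geodesics can backtrack \cite{RV}, but we show that the backtracking is bounded on average. The same integral therefore controls divergence.

\begin{introthm}\label{C}
For each finite generating set of $\Mod(S)$ there is a constant $C$ with the following property. Let $\gamma_1,\gamma_2$ be geodesic rays from a common vertex of the Cayley graph, and put $\Phi(t)=\int_0^t d_S(\gamma_1(s),\gamma_2(s))\,ds$. Then for $t\ge 1$,
$$
\tfrac1C\,\Phi(t)-Ct\ \le\ \dv(\gamma_1,\gamma_2,t)\ \le\ C\,\Phi(Ct)+Ct.
$$
\end{introthm}

We do not obtain a leading constant for word metrics, and none of the three theorems distinguishes between rates that are at most linear.

The quadratic lower bound for pseudo-Anosov axes in $\Mod(S)$ is also due to Behrstock \cite{B}. Later work relates divergence to cut points of asymptotic cones \cite{DMS}, and treats higher-dimensional divergence \cite{ABDDY,BD}, random divergence \cite{GS} and surfaces of infinite type \cite{BQR}. These results concern orders of growth. We know of no earlier determination of the leading coefficient for a quadratically diverging pair of Teichm\"uller rays, or of the set of possible rates.

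\section{Background}

\subsection*{The curve graph.}
A \emph{curve} is an isotopy class of nontrivial, nonperipheral simple closed curves. Distinct curves are adjacent in $\CC$ if they are disjoint. The graph $\CC$ is hyperbolic, and pseudo-Anosov maps act on it loxodromically \cite{MM1}. Write
$$
(a|b)_c=\tfrac12\big(d_S(c,a)+d_S(c,b)-d_S(a,b)\big).
$$
Up to $O(1)$, this is the distance from $c$ to a geodesic $[a,b]$. We say that $a$ is \emph{near} $b$ if $d_S(a,b)=O(1)$, and that $c$ is \emph{between} $a$ and $b$ if $(a|b)_c=O(1)$. In these expressions a point of $\T$ stands for its shadow. To make $\pi$ measurable, we break ties using a fixed enumeration of the curves.

The \emph{position function} of $[a,b]$ is $c\mapsto(b|c)_a$. It is $1$-Lipschitz, and up to $O(1)$ it is the distance from $a$ to the projection of $c$ to $[a,b]$. See \cite{GH} for standard facts about hyperbolic spaces.

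\subsection*{Extremal length.}
Let $\MF$ be the space of measured foliations and put $\ell_x(F)=\sqrt{\Ext_x(F)}$. Weighted curves are dense in $\MF$. Both $\ell$ and the intersection number $i$ are continuous and homogeneous. A \emph{line} is a bi-infinite unit speed Teichm\"uller geodesic, and we regard every ray as half of a line. We use the following facts.
\begin{itemize}
\item[(E1)] $\ell_y(F)\le e^{d(x,y)}\ell_x(F)$, and $i(F,G)\le \ell_x(F)\ell_x(G)$ \cite{K,Mi1}.
\item[(E2)] Lines $\gamma$ correspond homeomorphically to filling pairs $(H,F)$ with $i(H,F)=1$, in such a way that $\ell_{\gamma(s)}(H)=e^s$ and $\ell_{\gamma(s)}(F)=e^{-s}$. The map $\gamma\mapsto F$ is a homeomorphism from the lines with $\gamma(0)=x$ to the set $\{\ell_x=1\}$ \cite{HM,GM}. We call the corresponding ray the ray from $x$ \emph{toward} $F$, or toward any positive multiple of $F$.
\item[(E3)] There is $K_0\ge 1$, depending only on $S$, such that $\ell_y(F)\le K_0\max\{\ell_x(F),\ell_z(F)\}$ whenever $y$ lies on the geodesic from $x$ to $z$ \cite{LR}.
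\item[(E4)] For all $x$ and $H$ there is a curve $\alpha$ near $x$ with $\ell_x(\alpha)\ell_x(H)=O(i(\alpha,H))$. Indeed, $\Ext_x(H)$ is comparable to the sum of $i(\alpha,H)^2/\Ext_x(\alpha)$ over the curves $\alpha$ of a short marking of $x$ (\cite{Mi2}; see \cite[Proposition 3.1 and its proof]{LRT}).
\end{itemize}
By (E1) and (E2),
\begin{equation}\label{dual}
\ell_x(F)=\max\{i(F,G):\ell_x(G)=1\}.
\end{equation}
They also show that two lines with pairs $(H_j,F_j)$ and $\gamma_1(0)=\gamma_2(0)$ satisfy
\begin{equation}\label{gp}
i(F_1,F_2)\le \exp\big(d(\gamma_1(t_1),\gamma_2(t_2))-t_1-t_2\big).
\end{equation}
This relation between intersection numbers and Gromov products is studied in \cite{My}.

\subsection*{Shadows of geodesics.}
The next three facts are due to Masur and Minsky \cite{MM1}; see also \cite{Bo,R}.
\begin{itemize}
\item[(S1)] We have $\ell_x(\pi(x))=O(1)$, every curve with $\ell_x=O(1)$ is near $x$, and $d_S(x,y)=O(d(x,y)+1)$.
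\item[(S2)] If $\gamma$ is a line and $r\le s\le t$, then $\gamma(s)$ is between $\gamma(r)$ and $\gamma(t)$.
\item[(S3)] If $\gamma$ has pair $(H,F)$, and a curve $c$ has $i(c,e^{-s}H)=O(1)$ and $i(c,e^sF)=O(1)$, then $c$ is near $\gamma(s)$.
\end{itemize}
In (S3), both $c$ and $\pi(\gamma(s))$ have bounded length in the unit area flat metric at $\gamma(s)$. That metric contains an essential annulus of definite width, whose core has bounded intersection with both curves.

The following two lemmas adapt Bowditch's construction of centers of triangles in $\CC$ \cite{Bo}.

\begin{lemma}\label{systole}
If $F_1,\dots,F_4\in\MF$ have pairwise intersection numbers at most $1$, then some curve $c$ has $i(c,F_j)=O(1)$ for all $j$.
\end{lemma}

\begin{proof}
Add two weighted curves $F_5,F_6$ that fill $S$, with weights so small that the hypothesis persists. Only finitely many curves satisfy a given bound on their intersection with $F_5$ and $F_6$. By approximation it is therefore enough to treat six weighted curves with pairwise intersection numbers at most $2$.

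Put them in minimal and general position. The dual cellulation of $S$ has a rectangle for each crossing. Give this rectangle the two weights as its side lengths, so that each curve is the core of an annulus whose width is its weight. We obtain a singular flat metric of area at most $30$. If $x$ is its conformal class, then $c=\pi(x)$ has flat length $O(1)$, and this length is at least $i(c,F_j)$.
\end{proof}

\begin{lemma}[Tripods]\label{tripod}
Let $\gamma_1,\gamma_2$ be lines with pairs $(H_j,F_j)$, and let $\theta=-\frac12\log i(F_1,F_2)\in(-\infty,\infty]$ be their \emph{splitting time}.
\begin{itemize}
\item[(a)] The point $\gamma_1(s)$ is near $\gamma_2(s)$ in each of these cases: $\gamma_1(0)=\gamma_2(0)$ and $0\le s\le\theta$; or $H_1=H_2$ and $s\le\theta$; or $F_1=F_2$ and $s$ is sufficiently large.
\item[(b)] If $\gamma_1(0)=\gamma_2(0)$ or $H_1=H_2$, and $s_1,s_2\ge\theta$, then $\gamma_1(\theta)$ is between $\gamma_1(s_1)$ and $\gamma_2(s_2)$.
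\end{itemize}
\end{lemma}

\begin{proof}
In each case of (a), Lemma~\ref{systole} applies to $e^{-s}H_1,e^{-s}H_2,e^sF_1,e^sF_2$; in the first case this uses (E1). Now apply (S3).

For (b), we may perturb $\gamma_2$, keeping the hypothesis, so that $F_1$ and $F_2$ fill. Let $G$ be the line with pair $(e^\theta F_1,e^\theta F_2)$. For $r\ge0$, Lemma~\ref{systole} applies to $e^{\theta-r}F_1$, $e^{\theta+r}F_2$ and $e^{-\theta-r}H_2$. So $G(r)$ is near $\gamma_2(\theta+r)$. Likewise $G(-r)$ is near $\gamma_1(\theta+r)$. Apply (S2) to $G$.
\end{proof}

It is convenient to parametrize a geodesic by its progress in $\CC$.

\begin{lemma}\label{clock}
Let $\gamma$ be a line, $t\ge1$ and $0\le\tau\le t$. There are $D=O(t)$ and an increasing homeomorphism $k\mapsto s_k$ from $[0,D]$ to $[\tau,t]$ such that $d_S(\gamma(s_k),\gamma(s_l))=|k-l|+O(1)$. Moreover,
$$
\Psi(\gamma,\tau):=\int_\tau^t d_S\big(\gamma(\tau),\gamma(s)\big)\,ds=\int_0^D(t-s_k)\,dk+O(t).
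$$
\end{lemma}

\begin{proof}
If $\tau=t$, take $D=0$. Otherwise let $f(s)=\sup_{\tau\le r\le s}d_S(\gamma(\tau),\gamma(r))$, with $f=0$ before $\tau$. The function $k(s)=\int_{s-1}^s f+(s-\tau)/(t-\tau)$ is continuous and strictly increasing. By (S1) and (S2) it equals $d_S(\gamma(\tau),\gamma(s))+O(1)$ on $[\tau,t]$. Take its inverse, and use (S2) and Fubini's theorem.
\end{proof}

We put $s_k=\tau$ for $k<0$ and $s_k=t$ for $k>D$. For a positive integer $L$, both the integral of $s_{k+L}-s_k$ over $\R$ and its sum over the integers are then at most $Lt$.

\section{Divergence in Teichm\"uller Space}

For the proof of Theorem~\ref{A}, fix $t\ge1$ and rays $\gamma_1,\gamma_2$ from $o$, with pairs $(H_j,F_j)$. Put
$$
\Phi=\int_0^t d_S\big(\gamma_1(s),\gamma_2(s)\big)\,ds .
$$

\subsection*{A path for the upper bound.}
For a curve $\alpha$, let
$$
W(\alpha)=\{p\in\T: K_0\,\ell_p(\alpha)\le e^{-t}\ell_o(\alpha)\}.
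$$
By (E3) and (E1), a geodesic segment with both ends in $W(\alpha)$ misses $B_t(o)$. For $d(o,z)\le t$, define the \emph{excess}
$$
\ex_z(\alpha)=t-\log\frac{\ell_o(\alpha)}{\ell_z(\alpha)}\in[0,2t].
$$

\begin{lemma}[Pinching]\label{pinch}
If $\alpha,\beta$ are disjoint curves and $d(o,z)\le t$, then $W(\alpha)\cap W(\beta)$ contains a point at distance $\max\{\ex_z(\alpha),\ex_z(\beta)\}+\log 2K_0$ from $z$.
\end{lemma}

\begin{proof}
Let $E=\alpha/\ell_z(\alpha)+\beta/\ell_z(\beta)$, and let $p$ be at distance $r$ along the ray from $z$ toward $E$. By \eqref{dual} we have $\ell_z(E)\le2$ and $\ell_p(\alpha)/\ell_z(\alpha)\le\ell_p(E)\le2e^{-r}$. The same holds for $\beta$.
\end{proof}

Let $\tau$ be the smaller of $t$ and the splitting time of the two rays. By Lemma~\ref{tripod}, the curve $m=\pi(\gamma_1(\tau))$ is near $\gamma_2(\tau)$, and
$$
\Phi=\Psi(\gamma_1,\tau)+\Psi(\gamma_2,\tau)+O(t).
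$$
Let $\gamma$ be either ray, with pair $(H,F)$. We will join $\gamma(t)$, outside the ball, to a point of $W(m)$ at distance $O(t)$ from $o$, by a path of length at most $2\Psi(\gamma,\tau)+O(t)$. The two resulting points are joined by a segment of length $O(t)$ that misses the ball. This will prove $\dv\le2\Phi+O(t)$.

Let $x=\gamma(t+c_0)$. By (E1) and (E4) there is a curve $\alpha$ near $x$ with
$$
e^{t+c_0}\ell_x(\alpha)=O(i(\alpha,H))=O(\ell_o(\alpha)).
$$
Thus $x\in W(\alpha)$ for a suitable constant $c_0\geq0$. Take a geodesic $m=v_0,\dots,v_n=\alpha$ in $\CC$, and put $z_k=\gamma(s_k)$ in the notation of Lemma~\ref{clock}. Then $n=D+O(1)$, and $v_k$ is near $z_k$ by hyperbolicity.

We claim that if $L$ is a large enough constant, $L\le k\le D$, and $v$ is $v_k$ or $v_{k+1}$, then
\begin{equation}\label{excess}
\ex_{z_k}(v)\le t-s_k+2(s_k-s_{k-L}).
\end{equation}
Put $z=z_k$ and $r=s_k-s_{k-L}$, and let $\eta$ be the ray from $z$ toward $v$. This ray is eventually near $v$, so by (S2) all of it is near $z$. Suppose that $i(v,H)\le e^{-2r}\ell_z(v)\ell_z(H)$. Lemma~\ref{tripod}(a), applied at $z$ to $\eta$ and the reverse of $\gamma$, shows that $z_{k-L}$ is near $\eta(r)$, and hence near $z$. This is false for large $L$. Therefore $\ell_o(v)\ge i(v,H)\ge e^{s_k-2r}\ell_z(v)$, which is \eqref{excess}.

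For $0\le k<n$, let $p_k\in W(v_k)\cap W(v_{k+1})$ be the point obtained from $z_k$ by Lemma~\ref{pinch}. The piecewise geodesic path through
$$
\gamma(t),\ x,\ p_{n-1},\ \dots,\ p_0
$$
misses the ball and ends in $W(m)$. (If $n=0$, it ends at $x$.) Its length is at most $2\sum_k d(z_k,p_k)+O(t)$. We use \eqref{excess} where it applies, and the bound $\ex\le2t$ for the $O(1)$ other indices. This gives length at most
$$
2\int_0^D(t-s_k)\,dk+O(t)=2\Psi(\gamma,\tau)+O(t),
$$
and the upper bound is proved.

\subsection*{Closing up long arcs.}
For the lower bound we must produce disjoint curves from foliations with small intersection number. We do so by closing up long arcs.

Fix a finite area hyperbolic metric on $S$ and a simple closed geodesic $u$, and write $\|c\|=i(c,u)$. The lifts of $u$ to $\mathbb H^2$ are called \emph{walls}. They correspond to the edges of a dual tree. In this subsection a \emph{path} is an oriented embedded edge path in the tree, and its length is its number of walls. A path of length at least two has trivial stabilizer in $\pi_1(S)$. An element that acts on the tree as a nontrivial translation is hyperbolic.

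A \emph{word} is a $\pi_1(S)$-orbit of paths. A geodesic \emph{traverses} a path if it crosses all its walls. A word \emph{occurs} in a closed geodesic if some lift traverses a representative. Subwords may be read in either direction.

A path determines two half-planes, one behind its first wall and one beyond its last. Two paths \emph{cross} if their four half-planes are disjoint and alternate around the circle. Two words cross if they have representatives that do. We use two elementary observations.
\begin{itemize}
\item[(W1)] If two paths cross, so do any paths containing them. Geodesics traversing the two paths meet transversely, at a point outside the four half-planes.
\item[(W2)] Suppose that two geodesics traverse bi-infinite paths, meet, and have exactly $l<\infty$ walls in common. Then they traverse crossing paths of length $l+2$.
\end{itemize}
For (W2), extend the common segment in the tree, which may be a single vertex, by one edge at each end.

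\begin{lemma}[Closing up]\label{closing}
Let $A=24|\chi(S)|+4$ and $n\ge2$. Let $w$ be a word of length $An$ that occurs in a simple closed geodesic. Then there is a closed geodesic $c$, possibly not simple, such that:
\begin{itemize}
\item[(i)] $0<\|c\|\le An$;
\item[(ii)] every word of length at most $3n$ occurring in $c$ is a subword of $w$;
\item[(iii)] $i(c,\alpha)\le2\|\alpha\|/n$ for every simple closed geodesic $\alpha$ in which $w$ occurs.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be as in (iii), and let $\tilde w$ represent $w$. For a word $V$ of length at least two, let $\occ(V)$ be the number of lifts of $\alpha$ traversing a given representative. Equivalently, it is the number of the $2\|\alpha\|$ choices of a point of $\alpha\cap u$ and a direction along $\alpha$ from which one reads $V$.

We first recall the usual linear bound from the theory of interval exchanges: at most $6|\chi(S)|\,l$ words of length $l$ occur in $\alpha$. If a component $R$ of $S\setminus(\alpha\cup u)$ has $k_R$ sides on $u$, then $\sum_R(\chi(R)-k_R/2)=\chi(S)$. There are no bigons, so each component other than a rectangle contributes at most $-k_R/6$. These components therefore have at most $6|\chi(S)|$ sides on $u$ in total. Two adjacent points on a given side of $u$ read the same word if the interval between them can be pushed forward through $l-1$ rectangles. Pushing forward is injective, so this fails for at most $6|\chi(S)|(l-1)$ intervals. The bound follows.

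\emph{Case 1: a subpath of $\tilde w$ of length $4n$ lies on the axis of an element $g$ that translates the tree by $q\le n$.} Choose $g$ with the least positive translation length along this axis, and let $c$ be its closed geodesic. Then (i) and (ii) hold.

The $q$ words $V_1,\dots,V_q$ of length $2n$ that start at consecutive edges of the axis are distinct. Otherwise some element $f$ shifts one of these paths along the axis by a positive amount less than $q$. Since $2n\ge q+2$, the elements $fg$ and $gf$ agree on a path of length two, so they are equal. Thus $f$ translates the axis, contradicting the choice of $g$.

Since $\alpha$ is simple, (ii), (W1) and (W2) show that a lift of $\alpha$ that crosses the geodesic axis of $g$ shares at least $3n-1$ walls with it. So the two share at least $n$ paths of length $2n$. Counting modulo $\langle g\rangle$ gives
$$
n\cdot i(c,\alpha)\le\sum_{j=1}^q\occ(V_j)\le2\|\alpha\|.
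$$

\emph{Case 2: there is no such subpath.} By the linear bound, $\tilde w$ contains two distinct subpaths $\tilde V$ and $g\tilde V$ of length $4n$, both directed along $\tilde w$. Then $g$ is a translation whose axis contains both of them. Its closed geodesic $c$ satisfies (i) and (ii).

Let $\tilde\alpha$ be a lift traversing $\tilde w$. Both $\tilde\alpha$ and $g\tilde\alpha$ traverse $g\tilde V$. The element $g$ is represented by an arc of $\alpha$ followed by the segment of the first wall of $g\tilde V$ from $\tilde\alpha$ to $g\tilde\alpha$. Every lift of $\alpha$ meeting this segment is trapped between these two lifts, and so traverses $g\tilde V$. Hence $i(c,\alpha)\le\occ(V)$, where $V$ is the word of $\tilde V$. Two occurrences of $V$ in the same direction along $\tilde\alpha$ are more than $n$ apart, since otherwise we would be in Case~1. Thus $\occ(V)\le2\|\alpha\|/n$.

In both cases $c$ is chosen from $w$ alone.
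\end{proof}

\begin{lemma}\label{simple}
Every closed geodesic $c$ has a curve $\hat c$ in its regular neighborhood with $i(\hat c,\beta)\le2\,i(c,\beta)$ for all curves $\beta$.
\end{lemma}

\begin{proof}
If $c$ is simple, take $c$. Otherwise it suffices to find a curve that runs at most twice along each edge of the graph $c$. If the neighborhood has positive genus, take a nonseparating embedded cycle. If it has an essential boundary component, take that component. In the remaining case $S$ is a punctured sphere filled by $c$. Enlarge one complementary disk, by successively deleting an edge that separates it from another one, until it contains exactly two punctures. Take its boundary.
\end{proof}

\subsection*{Chains of almost disjoint foliations.}
The essential point in the next proposition is that the coefficient of $n$ is exactly one.

\begin{prop}\label{chain}
There is a constant $N\ge1$, depending only on $S$, with the following property. Let $\gamma$ be a line with pair $(H,F)$. Let $E_0,\dots,E_n\in\MF$ satisfy $i(E_j,H)=1$ and $i(E_j,F)=e^{-2\theta_j}$, with $\theta_j\in\R$.
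\begin{itemize}
\item[(a)] If $i(E_0,E_1)\le e^{-2s}$, then $\gamma(\min\{s,\theta_0\})$ is near $\gamma(\min\{s,\theta_1\})$.
\item[(b)] Suppose that $i(E_j,E_{j+1})\le e^{-\sigma_j-\sigma_{j+1}}$ for all $j<n$, where $\sigma_j\ge\theta_l+N$ whenever $|j-l|\le N$. Then
$$
d_S\big(\gamma(\theta_0),\gamma(\theta_n)\big)\le n+O(1).
$$
\end{itemize}
\end{prop}

\begin{proof}
Approximate $H$ by a weighted curve $\epsilon u$, and then approximate each $E_j$ by a weighted curve that fills together with $u$. After renormalizing $F$ and the $E_j$, we have
$$
H=\epsilon u,\qquad E_j=\frac{\alpha_j}{\epsilon\|\alpha_j\|}.
$$
The numbers $\theta_j$ and the relevant points of $\gamma$ move arbitrarily little. The intersection bounds survive if we lower $s$ and the $\sigma_j$ by $1$, after which $\sigma_j\ge\theta_l+N-2$ for $|j-l|\le N$. We may take $\epsilon$ as small as we wish.

Let $\Gamma_j$ be the line with pair $(H,E_j)$. Choose an interval $[r_-,r_+]$ containing all the $\theta_j$, and containing $s$ in case (a). Let $h$ be the position function of $[\gamma(r_-),\gamma(r_+)]$. By (S2), differences of $h$ give distances in $\CC$ between points of $\gamma[r_-,r_+]$ up to $O(1)$. For $r\ge r_-$ we have
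\begin{equation}\label{position}
h(\Gamma_j(r))=h\big(\gamma(\min\{r,\theta_j\})\big)+O(1).
\end{equation}
For $r\le\theta_j$ this is Lemma~\ref{tripod}(a). For $r\ge\theta_j$, Lemma~\ref{tripod} and (S2) show that $\gamma(\theta_j)$ is between $\Gamma_j(r)$ and each of $\gamma(r_\pm)$, which again gives \eqref{position}. Part (a) follows, because $\Gamma_0(s)$ is near $\Gamma_1(s)$.

For (b), put $h_j=h(\gamma(\theta_j))$. By (S3) and \eqref{position} there is an integer $K_1$, independent of $N$, such that for every curve $c$,
\begin{equation}\label{locate}
r\ge\theta_j,\quad i(c,e^{-r}H)\le2A,\quad i(c,e^rE_j)\le4
\quad\Longrightarrow\quad |h(c)-h_j|\le K_1.
\end{equation}
Put $b=4K_1+1$, and fix $N\ge(2b+2)\log A+2$. We will show that $|h_j-h_l|\le|j-l|+2K_1$ for all $j,l$.

Suppose not. Pass to a shortest subchain for which this fails, and reverse it if necessary, so that
\begin{equation}\label{contra}
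h_n-h_0>n+2K_1 .
\end{equation}
Minimality gives $h_j-h_0\le j+2K_1$ for $j<n$. Applied to $h_n-h_l$, it also gives $h_l-h_0>l$ for $l>0$. Hence
\begin{equation}\label{progress}
h_l-h_j\ge l-j-2K_1\qquad(j<l).
\end{equation}

\emph{Step 1: choosing words that do not cross.} Let $m_j$ be the largest power of $A$ that is at most $e^{\sigma_j}/(2\epsilon)$. Since $\epsilon$ is small, we may assume $m_j\ge A^{2b+1}$. Orient $\alpha_j$, and read a word $w_j$ of length $m_j$ from a uniformly random point of $\alpha_j\cap u$. The corresponding arc covers a given point of $\alpha_j$ with probability at most $m_j/\|\alpha_j\|$. By (W1), independent choices of $w_j$ and $w_{j+1}$ cross with probability at most
$$
\frac{m_jm_{j+1}\,i(\alpha_j,\alpha_{j+1})}{\|\alpha_j\|\,\|\alpha_{j+1}\|}
=\epsilon^2m_jm_{j+1}\,i(E_j,E_{j+1})\le\frac14 .
$$
Let $q_j$ be the proportion of starting points for $w_j$ that can be completed to a sequence $w_0,\dots,w_j$ in which neighbors do not cross. Then $q_0=1$ and $q_j(1-q_{j+1})\le1/4$. By induction $q_j\ge1/2$. So we can fix $w_0,\dots,w_n$ such that no $w_j$ crosses $w_{j+1}$.

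\emph{Step 2: blocks.} For an interval $I$ of at most $2b$ indices, put
$$
n_I=A^{-|I|}\min_{j\in I}m_j .
$$
Call $I$ a \emph{block} if the words $w_j$, $j\in I$, have a common subword $w_I$ of length $An_I$. Single indices are blocks. For a block $I$, let $c_I$ be the closed geodesic obtained from $w_I$ by Lemma~\ref{closing}, and let $\hat c_I$ be given by Lemma~\ref{simple}.

Put $r=\log(\epsilon n_I)$. For every $j\in I$, our choice of $N$ gives
$$
r\ge\min_{l\in I}\sigma_l-(2b+2)\log A\ge\theta_j .
$$
Properties (i) and (iii) give $i(\hat c_I,e^{-r}H)\le2A$ and $i(\hat c_I,e^rE_j)\le4$. So by \eqref{locate},
\begin{equation}\label{block}
|h(\hat c_I)-h_j|\le K_1\qquad(j\in I).
\end{equation}
Comparing this with \eqref{progress}, we see that every block has at most $b$ elements.

\emph{Step 3: disjointness.} Partition $\{0,\dots,n\}$ into as few blocks as possible, and let $I,J$ be adjacent blocks of the partition. Then $|I\cup J|\le2b$, and the number $l_0=An_{I\cup J}$ is at most $\min\{n_I,n_J\}$.

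Suppose that $c_I$ meets $c_J$, and take lifts that meet. If these have at least $l_0$ walls in common, then $w_I$ and $w_J$ have a common subword of length $l_0$, by (ii). So $I\cup J$ is a block, contrary to minimality. If they have fewer, then $w_I$ crosses $w_J$, by (W2), (ii) and (W1). So $w_j$ crosses $w_{j+1}$ for the two indices at which the blocks meet, contrary to Step~1.

Thus $c_I$ and $c_J$ are disjoint, and $d_S(\hat c_I,\hat c_J)\le1$. There are at most $n+1$ blocks, and $h$ is $1$-Lipschitz. Now \eqref{block} gives $h_n-h_0\le n+2K_1$, contradicting \eqref{contra}.
\end{proof}

\subsection*{The lower bound.}
Let $P$ be a rectifiable path from $\gamma_1(t)$ to $\gamma_2(t)$ outside $B_t(o)$. For $p\in P$, let $F_p$ be the foliation with $\ell_o(F_p)=1$ such that the ray from $o$ toward $F_p$ contains $p$. It varies continuously with $p$, and by \eqref{gp},
\begin{equation}\label{small}
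i(F_p,F_q)\le e^{d(p,q)-2t}.
\end{equation}
By the intermediate value theorem there is $p^*\in P$ with $i(F_{p^*},F_1)=i(F_{p^*},F_2)$. Write this number as $e^{-2\tau}$, with $\tau\in[0,\infty]$. For $0\le s\le\tau$, both $\gamma_1(s)$ and $\gamma_2(s)$ are near the time $s$ point of the ray toward $F_{p^*}$. If $\tau\ge t$, then $\Phi=O(t)$ and there is nothing to prove. Otherwise the triangle inequality gives
$$
\Phi\le\Psi(\gamma_1,\tau)+\Psi(\gamma_2,\tau)+O(t).
$$
Let $\gamma$ be either ray, with pair $(H,F)$. It remains to show that the part of $P$ from $p^*$ to $\gamma(t)$ has length at least $2\Psi(\gamma,\tau)-O(t)$.

Following \cite{MM1}, consider the balance time
$$
\theta(p)=\frac12\log\frac{i(F_p,H)}{i(F_p,F)}\in[-\infty,\infty].
$$
It is continuous because $H$ and $F$ fill. Since $\theta(p^*)\le\tau$ and $\theta(\gamma(t))=\infty$, our part of $P$ has a subpath $Q$ along which $\theta$ runs from $\tau$ to $t$ and stays in $[\tau,t]$. For $p\in Q$, use Lemma~\ref{clock} to define $k(p)\in[0,D]$ by $\theta(p)=s_{k(p)}$. Put $E_p=F_p/i(F_p,H)$, so that $i(E_p,H)=1$ and $i(E_p,F)=e^{-2\theta(p)}$.

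For a large integer $L$, to be fixed below in terms of $S$, define on $[0,D]$
$$
r(k)=s_{k+L}-s_k,\qquad \sigma(k)=s_{k+L}+N,\qquad R(k)=t-\sigma(k)-2r(k).
$$
The function $R$ is continuous, is at most $t$, and has total variation $O(t)$. By Lemma~\ref{clock} and the remark after it,
\begin{equation}\label{intR}
\int_0^DR(k)\,dk=\Psi(\gamma,\tau)+O(t).
\end{equation}

\begin{lemma}\label{steps}
For a suitable constant $L$ the following holds. Let $p_0,\dots,p_n\in Q$ and $k_j=k(p_j)$. If all $R(k_j)$ are positive and $d(p_j,p_{j+1})\le R(k_j)+R(k_{j+1})$ for all $j<n$, then $|k_n-k_0|\le n+O(1)$.
\end{lemma}

\begin{proof}
Let $p$ be one of the points, and write $k=k(p)$, $\theta=\theta(p)$, $r=r(k)$ and $z=\gamma(\theta)$. Since $R(k)>0$, we have $k+L<D$. We claim that $i(F_p,H)\ge e^{-2r}$. Since $\ell_z(F_p)\ge e^{-\theta}$, the foliation $G=F_p/\ell_z(F_p)$ satisfies
$$
i(G,e^{\theta}F)=i(G,e^{-\theta}H)\le i(F_p,H).
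$$
If the claim fails, Lemma~\ref{tripod}(a) at $z$ shows that both $\gamma(\theta\pm r)$ are near the time $r$ point of the ray from $z$ toward $G$. By (S2), $\gamma(s_k)$ is then near $\gamma(s_{k+L})$, which is false for large $L$.

The claim and \eqref{small} give
$$
i(E_{p_j},E_{p_{j+1}})\le e^{-\sigma(k_j)-\sigma(k_{j+1})}.
$$
Let $k\le k'$ be the numbers $k_j,k_{j+1}$ in increasing order. Proposition~\ref{chain}(a), with $s=s_{k+L}$, gives $\min\{L,k'-k\}\le K_2$ for a constant $K_2$ independent of $L$. Take $L>NK_2$. Then $|k_{j+1}-k_j|\le K_2$ for all $j$. It follows that $\sigma(k_j)\ge\theta(p_l)+N$ whenever $|j-l|\le N$, and Proposition~\ref{chain}(b) applies.
\end{proof}

Put $\rho=\max\{R-1,0\}$, and let $J$ be a component of $\{\rho>0\}\subset[0,D]$. Let $Q_J$ be the subpath of $Q$ that ends when $k$ first equals $\sup J$, and begins at the last earlier time when $k=\inf J$. For different $J$, these subpaths have disjoint interiors in the parameter interval.

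Let $p_0$ be the initial point of $Q_J$. Given $p_j$, let $p_{j+1}$ be the first later point $p$ whose arclength from $p_j$ equals $R(k(p_j))+R(k(p))$. If there is none, take the endpoint of $Q_J$. Since $R\ge1$ on $\bar J$, we reach the endpoint at some $p_n$. Write $k_j=k(p_j)$. Discarding the last piece, we get
\begin{equation}\label{length}
|Q_J|\ge2\sum_{j=0}^n\rho(k_j)-4\sup_J\rho .
\end{equation}

For every interval $(a,a')\subset J$, at least $a'-a-O(1)$ indices $j$ have $k_j\in(a,a')$. To see this, apply Lemma~\ref{steps} between the first index with $k_j\ge a'$ and the last earlier index with $k_j\le a$. Let $\nu_J(y)$ be the number of components of $J\cap\{\rho>y\}$, and let $V_J=\int_0^\infty\nu_J(y)\,dy$. Then
$$
\sum_j\rho(k_j)=\int_0^\infty\#\{j:\rho(k_j)>y\}\,dy\ \ge\ \int_J\rho-O(V_J).
$$
Also $\sup_J\rho\le V_J$. The left endpoint of a component of $\{\rho>y\}$ is either $0$ or a solution of $\rho=y$. So Banach's indicatrix formula gives $\sum_JV_J\le\rho(0)+\operatorname{Var}\rho=O(t)$. Summing \eqref{length} over $J$ and using \eqref{intR}, we obtain
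$$
|Q|\ge2\int_0^D(R(k)-1)\,dk-O(t)=2\Psi(\gamma,\tau)-O(t).
$$
This completes the proof of Theorem~\ref{A}.\qed

\subsection*{Examples realizing every admissible rate.}
The function $M$ of the introduction is finite, monotone and subadditive. So $\kappa$ exists and $M(r)\ge\kappa r$. Also $\kappa>0$, since pseudo-Anosov maps are loxodromic. Fix $x_0\in\T$ once and for all, put $c=\pi(x_0)$, and for $g\in\Mod(S)$ write
$$
|g|_\T=d(x_0,gx_0),\qquad |g|_\CC=d_S(c,gc).
$$
The curve graph part of the next lemma is a standard Schottky argument; compare \cite{Go}.

\begin{lemma}[Concatenation]\label{concat}
To each $g\in\Mod(S)$ one can assign $g^*\in\Mod(S)$ so that the following holds for both norms. We have $|g^*|=|g|+O(1)$, and $|vw|=|v|+|w|+O(1)$ for all nonempty products $v,w$ of starred elements. Moreover, $|vw|_\CC\ge|v|_\CC+1$.
\end{lemma}

\begin{proof}
Fix a pseudo-Anosov $\phi$, with fixed points $\phi^\pm\in\partial\CC$. Fix $f_1,f_2,f_3$ such that the three points $f_j\phi^+$ are distinct, and so are the three points $f_j^{-1}\phi^-$. Powers of an independent pseudo-Anosov will do. Let $L$ be a large integer. Until it is fixed at the end of the proof, constants do not depend on $L$.

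By hyperbolicity there is $C_0$ such that, for any curve $a$, each of the inequalities $(a|f_j\phi^Lc)_c>C_0$ and $(a|f_j^{-1}\phi^{-L}c)_c>C_0$ holds for at most one $j$. So at least three of the nine pairs $(j,l)$ satisfy both
$$
(gf_l\phi^Lc\,|\,f_j^{-1}\phi^{-L}c)_c\le C_0,\qquad
(g^{-1}f_j^{-1}\phi^{-L}c\,|\,f_l\phi^Lc)_c\le C_0 .
$$
For such a pair put $g^*=\phi^Lf_jgf_l\phi^L$. Then $\phi^{\pm L}c$ is between $c$ and $(g^*)^{\pm1}c$. For large $L$, it follows that $c$ is between $(g_1^*)^{-1}c$ and $g_2^*c$ for all $g_1,g_2$, and that $|g^*|_\CC$ is large. The local-to-global principle for broken geodesics now shows that $c$ is between $v^{-1}c$ and $wc$, and that $\phi^Lc$ is between $c$ and $wc$. This proves the assertions about products in $\CC$.

Let $p=v^{-1}x_0$, $q=wx_0$ and $z=\phi^Lx_0$, and let $\eta_p,\eta_q,\eta_z$ be the rays from $x_0$ through these points. Put $r=|\phi^L|_\T$, and suppose that $|vw|_\T\le|v|_\T+|w|_\T-2r$. Then $|v|_\T,|w|_\T\ge r$, and $\eta_p(r)$ is near $\eta_q(r)$ by \eqref{gp} and Lemma~\ref{tripod}(a). Since $c$ is between $p$ and $q$, (S2) shows that all of $\eta_q[0,r]$ is near $c$.

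If the splitting time of $\eta_q$ and $\eta_z$ is at least $r$, then $z$ is near $c$. If it is less than $r$, then $c$ is between $q$ and $z$ by Lemma~\ref{tripod}(b). As $z$ is between $c$ and $q$, it is again near $c$. Fix $L$ so large that this is impossible. Then $|vw|_\T>|v|_\T+|w|_\T-2r$.
\end{proof}

\begin{lemma}\label{extremal}
For all $x,y\in\T$ we have $d_S(x,y)\le\kappa\,d(x,y)+O(1)$. For every $r\ge0$ and $\lambda\in\{0,\kappa\}$ there is $g$ with $|g|_\T=r+O(1)$ and $|g|_\CC=\lambda r+O(1)$.
\end{lemma}

\begin{proof}
Lemma~\ref{concat} gives $n(|g|_\CC-O(1))\le|(g^*)^n|_\CC\le M(n|g^*|_\T)+O(1)$. Letting $n\to\infty$, we get $|g|_\CC\le\kappa|g|_\T+O(1)$. By Mumford's compactness theorem, the first assertion holds when $x$ and $y$ lie in a fixed thick part.

By (E1) and (S1), there is $C_1>0$ such that if $\ell_x(\pi(x))\le e^{-r}$ and $d(x,x')\le r$, then $d_S(x,x')\le C_1$. Put $r_0=C_1/\kappa$. If an endpoint $x$ of a segment $[x,y]$ has $\ell_x(\pi(x))\le e^{-r_0}$, then removing length $r_0$ from that end does not decrease $d_S(x,y)-\kappa d(x,y)$. Repeating this, we arrive at a segment that is shorter than $r_0$ or has thick endpoints. This proves the first assertion.

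For $\lambda=0$, use powers of the Dehn twist about $c$. For $\lambda=\kappa$ we may assume that $r$ is large. Choose $x,y$ with $d(x,y)\le r$ and $d_S(x,y)\ge\kappa r$. Then $d(x,y)=r+O(1)$. If $\ell_x(\pi(x))\le e^{-r'}$ with $0\le r'\le d(x,y)$, then $\kappa r\le C_1+\kappa(r-r')+O(1)$, so $r'=O(1)$. Thus $x$, and likewise $y$, lies within bounded distance of the orbit of $x_0$. This provides $g$.
\end{proof}

\begin{prop}\label{speed}
If $\psi$ is nondecreasing and $\kappa$-Lipschitz on $[0,\infty)$, with $\psi(0)=0$, then some ray $\gamma$ from $x_0$ satisfies $d_S(x_0,\gamma(s))=\psi(s)+O(1)$ for all $s\ge0$.
\end{prop}

\begin{proof}
By compactness of the set of rays from $x_0$, it suffices to achieve this on $[0,T]$, with a constant independent of $T$. So we may assume that $\psi$ has slope $\kappa/2$ after $T$.

We define $w_0=1,w_1,\dots$ inductively. Put $T_n=|w_n|_\T$ and $\delta_n=|w_n|_\CC-\psi(T_n)$. Let $\lambda_n=\kappa$ if $\delta_n\le0$, and $\lambda_n=0$ otherwise. By the intermediate value theorem there is $r_n\ge0$ with
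$$
\delta_n+\lambda_nr_n=\psi(T_n+r_n)-\psi(T_n).
$$
Take $g$ from Lemma~\ref{extremal} for $r_n$ and $\lambda_n$, and set $w_{n+1}=w_ng^*$. By Lemma~\ref{concat}, $T_{n+1}=T_n+r_n+O(1)$ and $\delta_{n+1}=O(1)$. The errors do not accumulate, since each step cancels the preceding one. Also $T_n\to\infty$.

Choose $m$ with $T_m\ge T$, let $\gamma$ be the ray through $w_mx_0$, and put $\varphi(s)=d_S(x_0,\gamma(s))$. For $n\le m$ we have $d(w_nx_0,w_mx_0)=T_m-T_n+O(1)$. By \eqref{gp} and Lemma~\ref{tripod}(a), $\gamma(T_n)$ is near $w_nc$. Hence $\varphi(T_n)=\psi(T_n)+O(1)$.

From $T_n$ to $T_{n+1}$, both $\varphi$ and $\psi$ increase by $\lambda_nr_n+O(1)$. Over any interval of length $r$, the increase of each lies in $[-O(1),\kappa r+O(1)]$. Since $\lambda_n$ is one of the two extreme slopes, both functions stay within $O(1)$ of the same affine function from $T_n$ to $T_{n+1}$.
\end{proof}

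\begin{proof}[Proof of Theorem~\ref{B}]
Given two rays, put $\varphi(s)=d_S(\gamma_1(s),\gamma_2(s))$. By Lemmas~\ref{tripod} and \ref{extremal} and (S2),
$$
-O(1)\le\varphi(s')-\varphi(s)\le2\kappa(s'-s)+O(1)\qquad(s\le s').
$$
So $\varphi$ is within $O(1)$ of $\psi(s)=\inf_{r\ge0}\big(\varphi(r)+2\kappa\max\{s-r,0\}\big)$. This function is nondecreasing and $2\kappa$-Lipschitz, and it vanishes at $0$. Take $f(t)=2\int_0^t\psi$ and apply Theorem~\ref{A}.

Conversely, let $f$ be admissible, and apply Proposition~\ref{speed} to $\psi=f'/4$. Let the resulting ray point toward $F$. Since $\Mod(S)$ acts minimally on projective measured foliations, there is $g$ with $i(F,gF)>0$. Let $\gamma_1,\gamma_2$ be the rays from $o$ toward $F$ and $gF$, and allow constants to depend on these rays. After a shift of time, the last case of Lemma~\ref{tripod}(a) gives $d_S(o,\gamma_j(s))=\psi(s)+O(1)$. The splitting time is finite, so Lemma~\ref{tripod}(b) gives $d_S(\gamma_1(s),\gamma_2(s))=2\psi(s)+O(1)$. By Theorem~\ref{A}, the divergence is $f(t)+O(t)$.
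\end{proof}

\section{The Mapping Class Group}

In this section $d$ is a left-invariant word metric, and constants may depend on the generating set. Fix a complete marking $\mu$. The shadow of $g$ is the image under $g$ of a fixed base curve of $\mu$, and points on edges are rounded to vertices. For a subsurface $Y$, write $d_Y(g,g')$ for the projection distance between $g\mu$ and $g'\mu$. Brackets $[g,g']$ denote a geodesic in $\CC$ between the shadows. Call a curve \emph{short at $g$} if its intersection number with $g\mu$ is at most a fixed large constant. We need three results from \cite{MM2} and one from \cite{BM}.
\begin{itemize}
\item[(M1)] For every sufficiently large threshold, $d(g,g')$ is comparable, up to additive and multiplicative constants, to the sum of those $d_Y(g,g')$ that exceed the threshold.
\item[(M2)] If $Y$ is proper and $d_Y(g,g')$ exceeds a uniform constant, then $\partial Y$ is near a point of $[g,g']$.
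\item[(M3)] Any $g,g'$ are joined by a sequence of $O(d(g,g')+1)$ steps of bounded size with the following property. There is an edge path $v_0,\dots,v_n$ in $\CC$, with $1\le n\le d_S(g,g')+O(1)$, and the sequence splits into consecutive portions, sharing their endpoints, such that $v_k$ is short throughout the $k$th portion. (Resolve a hierarchy. If its main geodesic has length zero, append another base curve at $g'$.)
\item[(M4)] Any three elements have a \emph{centroid} in $\Mod(S)$. Its projection to the curve graph of each $Y\subseteq S$ is within $O(1)$ of all sides of the triangle formed by their projections.
\end{itemize}
Let $\gamma_1,\gamma_2$ be geodesic rays from a vertex $o$.

\subsection*{A path for the upper bound.}
We use the pushing off and switch moves of \cite{DR}, but switch only once for each edge of a path in $\CC$. Let $D_\alpha$ denote the Dehn twist about $\alpha$. If $\alpha,\beta$ are distinct disjoint curves that are short at $g$, then $(j,l)\mapsto D_\alpha^jD_\beta^lg$ is a uniform quasi-isometric embedding of $\mathbb Z^2$, by (M1). The same holds for the powers of a single twist about a short curve.

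Let $L$ be a large constant and $s\in[Lt,2Lt]$. Apply (M3) to $g=\gamma_1(s)$ and $g'=\gamma_2(s)$. If $j,l\ge0$ and both $D_{v_0}^jg$ and $D_{v_0}^{-l}g$ are within $t+O(1)$ of $o$, then $j+l=O(t)$, and so $s=O(t)$. This is false for large $L$. Thus there is a sign $e_0$ such that the twist ray $D_{v_0}^{e_0j}g$, $j\ge0$, interpolated by short paths, misses $B_t(o)$. Choose $e_n$ in the same way for $v_n$ and $g'$, and put $e_k=1$ for the other $k$.

The sequence from (M3) stays within $O(t)$ of $o$. Let $m$ be an integer comparable to a large multiple of $t$, and translate the $k$th portion by $D_{v_k}^{e_km}$. At the common endpoint $z$ of portions $k$ and $k+1$, join the translates by twisting along
$$
D_{v_k}^{e_km}z\ \longrightarrow\ D_{v_k}^{e_km}D_{v_{k+1}}^{e_{k+1}m}z\ \longrightarrow\ D_{v_{k+1}}^{e_{k+1}m}z .
$$
Each point used is at distance at least a fixed multiple of $m$ from the corresponding point of the original sequence. So all these paths miss the ball. Adding the initial segments of the two twist rays, and the segments $\gamma_j[t,s]$, gives
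$$
\dv(\gamma_1,\gamma_2,t)=O\big(t+t\,d_S(\gamma_1(s),\gamma_2(s))\big).
$$
Averaging over $s\in[Lt,2Lt]$ proves the upper bound in Theorem~\ref{C}.

\subsection*{The lower bound.}
The next two lemmas are averaged substitutes for (S2) and Lemma~\ref{tripod}.

\begin{lemma}[Average backtracking]\label{average}
If $g_0,\dots,g_n$ is a word geodesic, then $\sum_j(g_0|g_n)_{g_j}=O(n)$.
\end{lemma}

\begin{proof}
Let $m_j$ be a centroid of $g_0,g_n,g_j$. By hyperbolicity, for every $Y$,
$$
d_Y(m_j,m_l)\le\min\{d_Y(g_j,g_l),\,d_Y(g_0,g_n)\}+O(1).
$$
By (M1) there is $C_2\geq1$ such that $d(m_j,m_l)\le C_2(|j-l|+1)$, and such that $m_0,m_n$ are within $C_2$ of $g_0,g_n$. If $[g_j,g_l]$ is far enough from $[g_0,g_n]$, then all $d_Y(m_j,m_l)$ are bounded. This follows from (M2) for proper $Y$, and from hyperbolicity for $Y=S$. Enlarging $C_2$, we then have $d(m_j,m_l)\le C_2$.

Fix an integer $R\ge2C_2$. Choose $K$ so that the last case applies whenever $|j-l|\le R$ and $j$ lies outside $Z=\{j:(g_0|g_n)_{g_j}\le K\}$. Cutting the geodesic into pieces of length $R$ gives
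$$
n\le2C_2+C_2(n/R+1)+C_2(R+1)|Z|.
$$
So for large $n$, a definite proportion $\eta>0$ of the interior indices lies in $Z$.

Let $A_n<\infty$ be the supremum, over geodesics of length at most $n$, of the average over interior vertices of the Gromov product in the statement. If $a<j<b$, with $a,b$ consecutive in $Z$, then hyperbolicity gives $(g_0|g_n)_{g_j}\le(g_a|g_b)_{g_j}+K+O(1)$. Geodesics of bounded length have bounded averages. Hence $A_n\le(1-\eta)A_n+O(1)$, and $A_n=O(1)$.
\end{proof}

Let $h$ be the position function of a geodesic in $\CC$. Consider an edge path in the Cayley graph that starts in $\{h\le a\}$ and ends in $\{h\ge b\}$. For each integer $k\in(a,b]$, take its first vertex with $h\ge k$. Alternatively, for each such $k$ take its last vertex with $h<k$. We call either sequence $(p_k)$ a \emph{passage sequence}. It is monotone along the path, and $h(p_k)=k+O(1)$.

\begin{lemma}[Passage points]\label{passage}
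There is a constant $K$ such that passage sequences $(p_k)$, $(q_k)$ on two such paths $P,Q$ satisfy
$$
\sum_{a<k\le b-K}d(p_k,q_k)=O(|P|+|Q|).
$$
\end{lemma}

\begin{proof}
Write $p,q,p',q'$ for $p_k,q_k,p_{k+K},q_{k+K}$, where $K$ is a large integer. By hyperbolicity, $[p,q]$ and $[p',q']$ are far apart, while $[p,p']$ and $[q,q']$ pass near a common point. By (M2), for each proper $Y$ one of $d_Y(p,q)$ and $d_Y(p',q')$ is bounded. So for every $Y\subseteq S$,
$$
d_Y(p,q)\le d_Y(p,p')+d_Y(q,q')+O(1).
$$
Apply (M1), with a larger threshold on the left than on the right. Since $p\ne p'$, this gives $d(p,q)=O(d(p,p')+d(q,q'))$. Now sum over $k$; each edge of $P$ or $Q$ is used at most $K$ times.
\end{proof}

To finish the proof of Theorem~\ref{C}, we may assume that $t$ is an integer. Let $P$ be an edge path outside $B_t(o)$ joining the points $x_j=\gamma_j(t)$. Let $h_j$ be the position function of $[o,x_j]$, put $k_0=(x_1|x_2)_o$, and let $\bar h=\min\{h_1,k_0\}$. By hyperbolicity, $\bar h=\min\{h_2,k_0\}+O(1)$. Project $\gamma_j(s)$ to $[o,x_j]$, and compare the triangle $o,x_1,x_2$ with a tripod. This gives
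\begin{align*}
d_S\big(\gamma_1(s),\gamma_2(s)\big)\le{}&\sum_{j=1}^2(o|x_j)_{\gamma_j(s)}
+\sum_{j=1}^2\max\{h_j(\gamma_j(s))-k_0,0\}\\
&+\big|\bar h(\gamma_1(s))-\bar h(\gamma_2(s))\big|+O(1).
\end{align*}
We integrate each term over $[0,t]$. The first contributes $O(t)$, by Lemma~\ref{average}.

For the second, note that $\gamma_j[0,t]$ and $P$, suitably oriented, both run from $\{h_j\le k_0\}$ to $x_j$. Let $\gamma_j(a_k)$ and $p_k$ be their first passage points, for $k_0<k\le h_j(x_j)$. The integral of the $j$th summand is at most $\sum_k(t-a_k)+O(t)$. Since $P$ misses the ball, $t-a_k\le d(\gamma_j(a_k),p_k)$. We bound the last $K$ terms by $t$ each, and the others by Lemma~\ref{passage}. The total is $O(|P|+t)$.

For the third, both rays run from $\{h_1=0\}$ to $\{h_1\ge k_0\}$. Each integer $k\in(0,k_0]$ has four passage times, a first and a last on each ray. Up to rounding, the times at which exactly one ray has $h_1\ge k$ lie between the least and the greatest of these four. A passage time is the distance from $o$ to the passage point, so two passage times differ by at most the distance between the points. We sum over $k$, using Lemma~\ref{passage} and again bounding the last $K$ terms by $t$. The third term contributes $O(t)$.

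Thus $\Phi(t)=O(|P|+t)$, which is the lower bound in Theorem~\ref{C}.\qed

\end{document}
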